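\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\FF{\mathbb{F}}
\def\HH{\mathcal{H}}
\def\CC{\mathcal{C}}
\def\Ag{\mathcal{A}}
\def\bx{\,\square\,}
\def\zero{\mathbf{0}}
\def\one{\mathbf{1}}
\def\pt{\mathrm{pt}}

\begin{document}

\title{On the Failure of Mayer--Vietoris Sequences for Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if gluing a connected graph $G$ along a subgraph $A$ always satisfies excision in discrete cubical homology, then $A\subseteq G$ is a weak homotopy equivalence, so that the gluing never changes homology at all. In particular, two contractible graphs joined at one vertex can have non-trivial homology. We also show that no non-zero homotopy invariant theory has a Mayer--Vietoris sequence for all covers whose overlap has a given width. More precisely, if such a theory is non-zero in dimension $0$, then a sequence through dimension $d$ requires width at least $d+2$. This bound is sharp, since discrete cubical homology attains it.
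\end{abstract}

\maketitle

\section{Introduction}

This paper is about computing the discrete cubical homology $\HH_*(G)$ of a graph from the homology of its parts. The theory was introduced by Barcelo, Capraro, and White \cite{BCW} as a companion to the discrete homotopy groups of \cite{BKLW}. Its chain groups are enormous, and a Mayer--Vietoris sequence would be the natural way to avoid them.

Only an initial segment of such a sequence is available. Suppose that $G$ is covered by induced subgraphs $U$ and $V$, and call the distance from $G-U$ to $G-V$ the \emph{width} of the cover. If the width is at least $d+2$, the sequence exists through dimension $d$; see \cite{BCW}, \cite[\S5]{Van}, and \cite[\S2]{Wille}. Barcelo, Greene, Jarrah, and Welker \cite{Van} used this segment to construct graphs with homology in high dimensions, and their argument also underlies the realization of homotopy $n$-types by Carranza and Kapulkin \cite{CK2}. The last section of \cite{Van} raises the problem of finding a complete Mayer--Vietoris theory, valid under suitable neighborhood conditions, and shows that one natural candidate fails.

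The strongest result on this problem that we know is due to Ivanov and Xu \cite{IX}. In disproving the discrete homotopy hypothesis, they used Adams maps and the Hilton--Milnor theorem to show that the suspensions of a certain seven-vertex graph have unexpected homology. Hence no fixed width suffices for $\HH_*$. Two possibilities remain. One could look for particularly simple gluings that are always safe, such as attaching a pentagon at a cut vertex, or attaching a cell by a long collar. Alternatively, one could change the homology theory. Our first theorem rules out the first possibility.

Let $A$ be an induced subgraph of $G$. An \emph{extension} of $A$ is a graph $H$ that contains $A$ as an induced subgraph and has no other vertices in common with $G$. We call $(G,A)$ \emph{excisive} if $\HH_*(G,A)\to\HH_*(G\cup H,H)$ is an isomorphism for every extension $H$. This is the condition from which the Mayer--Vietoris sequence of $G\cup H$ is derived.

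\begin{Theorem}\label{main}
Let $G$ be a connected graph and $A$ a non-empty induced subgraph. If $(G,A)$ is excisive, then $A\to G$ is a weak homotopy equivalence. Consequently, $(G,A)$ is excisive if and only if $\HH_*(H)\to\HH_*(G\cup H)$ is an isomorphism for every extension $H$.
\end{Theorem}

The theorem is already of interest when $A$ is one vertex. In that case we write $G\vee H$ for $G\cup H$.

\begin{Corollary}\label{wedge}
\begin{enumerate}
\item Let $G$ be a connected graph with a non-trivial discrete homotopy group, for instance the pentagon, and let $v$ be any vertex. There is a contractible graph $H$, attached at $v$, such that $\HH_d(G)$ is a proper direct summand of $\HH_d(G\vee H)$ for some $d$.
\item For every $\ell\ge0$, there are two contractible graphs that, when joined by a path of length $\ell$, form a graph with non-trivial reduced homology.
\end{enumerate}
\end{Corollary}

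Part (2) is a finite analog of Griffiths' one-point union of two cones \cite{Gr}.

For the second possibility, we use the word \emph{theory} for any sequence of functors $E_j$, $j\in\ZZ$, from graphs to abelian groups that vanish on the empty graph and take equal values on homotopic maps. No dimension axiom is imposed. Cubical homology and path homology \cite{GLMY,BGJW} are examples.

\begin{Theorem}\label{nogo}
Suppose that a theory $E$ has Mayer--Vietoris sequences through dimension $d$ for all covers of width at least $w$, where $w\ge1$. Then $E_j(G)=0$ for all graphs $G$ and all $j\le d-w+1$. In particular:
\begin{enumerate}
\item if $E_0\ne0$, then $w\ge d+2$;
\item if a single width $w$ works in all dimensions, then $E=0$.
\end{enumerate}
\end{Theorem}

Thus the known range for cubical homology is exactly the best possible one. It also follows that homotopy invariance and excision for interior covers, two of the Eilenberg--Steenrod axioms considered in \cite{BM}, are incompatible for discrete homotopy of graphs. The result of \cite[\S7.5]{IX} on this question concerns one particular theory. A related obstruction is the non-existence of colimits proved in \cite{CKK}.

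Our main tool for Theorem \ref{main} is a large cube with a small hole. The part outside the hole is rigid, and a sphere in $G$ placed inside the hole cannot escape. This produces a cocycle on $G\vee H$ whose values record discrete \emph{homotopy} classes in $G$. Detecting homology by injective cubes is the theme of work by Jamil and Behrens \cite{JB} and Greene and Jamil \cite{GJ}. We need a version that tolerates a hole, and we prove it from the definitions. The results of \cite{IX} are not used.

Section 2 collects definitions and the facts that we quote. Section 3 constructs the cocycle, and Section 4 deduces Theorem \ref{main} and Corollary \ref{wedge}. Section 5 proves Theorem \ref{nogo}, together with a version for covers whose overlap is a product. Section 6 makes a comparison with path homology and states what remains open.

\section{Background: discrete homology and homotopy of graphs}

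All graphs are simple, and they are finite except for lattices and universal covers. A \emph{graph map} sends adjacent vertices to equal or adjacent vertices. Let $I_m$ be the path with vertices $0,\dots,m$. The products $G\bx H$ and $G\boxtimes H$ have vertex set $V(G)\times V(H)$. Along an edge of $G\bx H$ exactly one coordinate moves to a neighbor, while in $G\boxtimes H$ one or both do.

The cube $Q_n$ is the $n$-fold $\square$-product of $I_1$. We identify its vertex set with $\FF_2^n$, with basis $\epsilon_1,\dots,\epsilon_n$, and we put $\epsilon_0=0$. Let $|x|$ be the number of ones in $x$, and let $B_t=\{x: |x|\le t\}$. Isomorphisms between cubes are affine maps over $\FF_2$, and such an isomorphism is determined by its restriction to a facet.

Fix a non-zero commutative ring $R$. A \emph{singular $n$-cube} in $G$ is a graph map $Q_n\to G$. The module $\CC_n(G)$ is free on the singular $n$-cubes, modulo those that are independent of some coordinate. The boundary of a cube is the sum of its facets, with the signs of the usual boundary orientation. We write $\HH_*(G)$ and $\HH_*(G,A)$ for the homology of $\CC(G)$ and of $\CC(G)/\CC(A)$. Thus $(G,A)$ is excisive exactly when $\CC(G\cup H)/(\CC(G)+\CC(H))$ is acyclic for every extension $H$.

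A \emph{homotopy} is a graph map $G\bx I_m\to H$. Homotopy equivalence and contractibility are defined accordingly. The \emph{discrete homotopy group} $\Ag_k(G,v)$ consists of the graph maps $\ZZ^k\to G$ equal to $v$ outside a finite set, modulo homotopies with the same property. A \emph{weak homotopy equivalence} is a graph map that induces bijections on components and on all of these groups. We quote the following facts.

\begin{enumerate}
\item[(F1)] Homotopic maps induce the same map on $\HH_*$ \cite{BCW,BGJW}.
\item[(F2)] The groups $\Ag_*(G,v)$ and $\HH_*(G)$ are naturally the homotopy and homology groups of one space \cite{CK1,Conn}. Hence weak homotopy equivalences induce isomorphisms on $\HH_*$.
\item[(F3)] Let $\Pi_G(v,v')$ be the set of homotopy classes of paths from $v$ to $v'$. The component of $v$ has a universal cover whose vertices over $v'$ are the elements of $\Pi_G(v,v')$. Maps from $\ZZ^2$, and their homotopies, lift uniquely to this cover once one vertex has been lifted \cite{KM}.
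\item[(F4)] There is a graph $Z$ with $\Ag_2(Z)\neq0$ \cite{CK2}.
\end{enumerate}

\section{A Cube with a Hole}

Fix integers $k\ge2$ and $L\ge4$. Let $m\ge L+8$ and $n=km$. Divide the coordinates of $Q_n$ into $k$ blocks of size $m$, and let $\omega_i(x)$ be the number of ones in the $i$th block. This defines a graph map $\omega:Q_n\to\ZZ^k$. Put
\begin{align*}
O&=\{x : m-L\le\omega_i(x)\le m-2\text{ for all }i\},\\
S&=\{x : \omega_i(x)=m\text{ or }\omega_i(x)\le m-L-2\text{ for some }i\}.
\end{align*}
The proportion of vertices with $\omega_1\ge m-L-1$ tends to $0$ as $m$ grows. We fix $m$ so large that
\begin{equation}\label{dense}
|Q_n\setminus S|<2^{n-3}.
\end{equation}

Let $H$ be the graph obtained from $Q_n$ by identifying the \emph{hole} $O$ to one vertex $v$. The other vertices keep their names. For the rest of this section, $K$ is any graph with base vertex $v$, and $X=K\vee H$. Let $r:X\to K$ be the retraction that sends $H$ to $v$. We will use three properties of $S$.

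\begin{enumerate}
\item[(S1)] $S$ contains $B_6$ and the two opposite corners $\zero$ and $\one$.
\item[(S2)] No vertex $x\in S$ lies in $O$ or is adjacent to $O$. Hence $x$ has the same neighbors in $X$ as in $Q_n$, and every vertex of $X$ within distance $2$ of $x$ lies in $H$.
\item[(S3)] Every $x\in S$ with $|x|\ge3$ has at least three neighbors $y\in S$ with $|y|=|x|-1$.
\end{enumerate}
The first two are immediate. For (S3), if some $\omega_i(x)\le m-L-2$, then all lower neighbors of $x$ are in $S$. Otherwise one block is full, and any other block contains at least three ones, each of which can be removed.

Let $s:\{0,\dots,m\}^k\to Q_n$ send $t$ to the vertex whose $i$th block consists of $t_i$ ones followed by zeros. Then $s$ is a graph map, $\omega s$ is the identity, and $s$ sends the boundary of the grid into $S$.

\begin{Definition}
Let $\tau:Q_p\to X$ be a singular cube with $p=n$ or $p=n+1$. A \emph{marking} of $\tau$ is an isomorphism $e$ from $Q_n$ onto an $n$-dimensional face of $Q_p$ such that $\tau e(x)=x$ for all $x\in S$.

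The \emph{sign} of $e$ is $+1$ or $-1$ according as $e$ preserves or reverses orientation, where facets of $Q_{n+1}$ carry the boundary orientation. The map $r\tau es$ equals $v$ on the boundary of the grid, so it defines an element $[e]\in\Ag_k(K,v)$, the \emph{class} of $e$.
\end{Definition}

\begin{Lemma}\label{marks}
Let $\tau$ be as above.
\begin{enumerate}
\item An isomorphism $e$ onto an $n$-face is a marking as soon as $\tau e(x)=x$ for all $x\in B_2$.
\item If the images of two markings share an $(n-1)$-face, then their inverses agree on that face. In particular, a marking is determined by its image.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), use induction on $|x|$. If $x\in S$ and $|x|\ge3$, then $\tau e$ fixes the three neighbors given by (S3). By (S2), the only vertex of $X$ within distance $1$ of all three is $x$.

For (2), each inverse agrees with $\tau$ outside a set of fewer than $2^{n-3}$ vertices, by \eqref{dense}. So the two inverses agree on more than half of the common face. Since they are affine over $\FF_2$, they agree on all of it.
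\end{proof}

The next lemma describes the ways in which a corner of a cube can move in one step.

\begin{Lemma}\label{labels}
Let $\delta:B_6\to\{0,1,\dots,n\}$ be a function such that, for every edge $\{x,y\}$ of $B_6$ in direction $l$,
\begin{equation}\label{rule}
\delta(x)=\delta(y)\quad\text{or}\quad l\in\{\delta(x),\delta(y)\}.
\end{equation}
Then one of the following holds on $B_4$:
\begin{enumerate}
\item[(a)] $\delta=0$;
\item[(b)] for some $j\ge1$ and $c\in\FF_2$, we have $\delta(x)=j$ whenever $x_j=c$;
\item[(c)] for some distinct $i,j\ge1$, we have $\delta(x)=i$ if $x_i=x_j$, and $\delta(x)=j$ otherwise.
\end{enumerate}
\end{Lemma}

\begin{proof}
Identify vertices with subsets of $\{1,\dots,n\}$, and let $i=\delta(\emptyset)$, which may be $0$. First consider the sets $I\in B_6$ with $i\notin I$. We claim that $\delta(I)\in I\cup\{i\}$. Indeed, for $l\in I$ we have $\delta(I-l)\neq l$ by induction, so \eqref{rule} gives $\delta(I)\in\{\delta(I-l),l\}$. This proves the claim, and it also shows that
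\begin{equation}\label{delete}
\text{deleting elements other than $\delta(I)$ from $I$ does not change $\delta$.}
\end{equation}

Let $J=\{j\ne i:\delta(\{j\})=j\}$. By \eqref{delete}, $\delta(I)\in J\cup\{i\}$, and $\delta(I)=i$ only if $I\cap J=\emptyset$. If $J$ is empty, then $\delta(I)=i$ for all these $I$. This gives (a) when $i=0$ and (b) otherwise.

Suppose that $J$ is non-empty. For distinct $j,l\in J$, say that $j$ \emph{beats} $l$ if $\delta(\{j,l\})=j$. This defines a tournament on $J$. By \eqref{delete}, every triple has a member that beats the other two. Hence the tournament is transitive, and some $j$ beats all other members of $J$. Using \eqref{delete} again, $\delta(I)=j$ whenever $j\in I$ and $i\notin I$. If $i=0$, this is (b).

Now let $i\neq0$. For $a,b\in\FF_2$, let $W_{ab}$ be the set of vertices with $x_i=a$, $x_j=b$, and at most four other ones. These sets lie in $B_6$ and cover $B_4$. Each is connected by edges in directions other than $i$ and $j$. So by \eqref{rule}, if $\delta$ takes values in $\{i,j\}$ on one of them, then it is constant there.

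We know that $\delta=j$ on $W_{01}$. Moving in direction $i$ shows that $\delta$ is constantly $j$ or constantly $i$ on $W_{11}$. In the first case (b) holds. In the second, moving in direction $j$ shows that $\delta$ is constantly $i$ or constantly $j$ on $W_{10}$. Again the first case gives (b). In the second, moving in direction $i$ shows that $\delta$ is constant on $W_{00}$, with value $\delta(\emptyset)=i$. This is (c).
\end{proof}

Let $R[\Ag_k(K,v)]$ be the free $R$-module on the \emph{set} $\Ag_k(K,v)$. Define
\[
\varphi_K:\CC_n(X)\longrightarrow R[\Ag_k(K,v)]
\]
by $\varphi_K(\sigma)=\operatorname{sign}(e)\,[e]$ if $\sigma$ has a marking $e$, and $\varphi_K(\sigma)=0$ otherwise. This is well defined: the marking is unique, and a marked cube is non-degenerate because it takes more than $2^{n-1}$ values.

\begin{Proposition}\label{cocycle}
The map $\varphi_K$ vanishes on boundaries.
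\end{Proposition}

\begin{proof}
For a singular $(n+1)$-cube $\tau$, we have $\varphi_K(\partial\tau)=\sum_e\operatorname{sign}(e)[e]$, summed over the markings of $\tau$. We may assume that there is at least one. Composing $\tau$ with an automorphism of $Q_{n+1}$ changes the sum at most by a sign, so we may assume that $e_0(x)=(x,0)$ is a marking.

By (S2), for $x\in B_6$ we can write $\tau(x,1)=x+\epsilon_{\delta(x)}$. If $y=x+\epsilon_l$, then $\tau(x,1)$ and $\tau(y,1)$ differ by $\epsilon_l+\epsilon_{\delta(x)}+\epsilon_{\delta(y)}$. They are equal or adjacent in $Q_n$, so $\delta$ satisfies \eqref{rule}.

Consider the following isomorphisms onto facets of $Q_{n+1}$:
\[
e_{j,c}(x)=\begin{cases}(x,0)&\text{if }x_j=c,\\ (x+\epsilon_j,1)&\text{if }x_j\ne c,\end{cases}
\qquad\qquad t_j(x)=(x+\epsilon_j,1).
\]
By Lemma \ref{marks}(2), the only possible marking onto the side facet $x_j=c$ is $e_{j,c}$. By Lemma \ref{marks}(1) and (S1), it is a marking if and only if $\delta=j$ on $\{x\in B_4:x_j=c\}$. When this happens, Lemma \ref{marks}(2) shows that the only possible marking onto the top facet is $t_j$, and $t_j$ is a marking if and only if $\delta=j$ on all of $B_4$.

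Adjacent facets induce opposite orientations on their common face, so $e_{j,c}$ and $e_0$ have opposite signs. Also, $x\mapsto(x,1)$ and $e_0$ have opposite signs. Using Lemma \ref{labels}, we can now list all markings of $\tau$.

\begin{itemize}
\item In case (a) they are $e_0$ and $x\mapsto(x,1)$.
\item In case (b), if $\delta$ is not constant on $B_4$, they are $e_0$ and $e_{j,c}$.
\item In case (b), if $\delta$ is constant on $B_4$, they are $e_0$, $e_{j,0}$, $e_{j,1}$, and $t_j$. Since $x\mapsto x+\epsilon_j$ is a reflection, $t_j$ has the same sign as $e_0$.
\item In case (c), the formula $g(x)=x+\epsilon_{\delta(x)}$ describes a quarter turn in the coordinates $i,j$, which preserves orientation. The markings are $e_0$ and $x\mapsto(g^{-1}x,1)$.
\end{itemize}
In each case the signs add up to zero.

It remains to see that all the markings have the same class. Each is joined to $e_0$ by a homotopy of maps $Q_n\to Q_{n+1}$ with at most two steps. For a marking onto the top facet, pass through $x\mapsto(x,1)$. For $e_{j,c}$, pass through $x\mapsto(x',0)$, where $x'$ is obtained by setting $x_j=c$. After composing with $\tau$, each $x\in S$ stays within distance $2$ of itself, and hence stays in $H$ by (S2). Composing also with $r$ and $s$ gives a homotopy that equals $v$ on the boundary of the grid, as required.
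\end{proof}

\section{Gluing along a Subgraph}

We first treat the homotopy groups in dimensions at least $2$.

\begin{Proposition}\label{higher}
If $(G,A)$ is excisive, then $\Ag_k(A,v)\to\Ag_k(G,v)$ is an isomorphism for all $v\in A$ and all $k\ge2$.
\end{Proposition}

\begin{proof}
Take any $L$, and let $m$, $n$, and $H$ be as in Section 3. Let $H_0$, $H_1$, and $H_{01}$ be obtained from $H$ by deleting $\zero$, $\one$, and both. For $K=A$ or $K=G$, put
\[
\Gamma(K)=\CC(K\vee H)\big/\big(\CC(K\vee H_0)+\CC(K\vee H_1)\big).
\]
This complex is free on the non-degenerate cubes whose image contains $\zero$ and $\one$. By (S1) and Proposition \ref{cocycle}, $\varphi_K$ induces a map from the $n$th homology of $\Gamma(K)$ to $R[\Ag_k(K,v)]$. These maps are compatible with the inclusion $A\to G$.

We claim that $\Gamma(A)\to\Gamma(G)$ induces an isomorphism on homology. For each $H'$ among $H,H_0,H_1,H_{01}$, the graph $A\vee H'$ is an extension of $A$, so
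\[
M(H')=\CC(G\vee H')\big/\big(\CC(G)+\CC(A\vee H')\big)
\]
is acyclic. Inside $M(H)$ we have $M(H_0)\cap M(H_1)=M(H_{01})$. Therefore $M(H_0)+M(H_1)$ is acyclic, and so is
\[
M(H)/\big(M(H_0)+M(H_1)\big)=\Gamma(G)/\Gamma(A).
\]
This proves the claim.

Now let $f:\ZZ^k\to K$ be a graph map equal to $v$ outside the interior of the box $[m-L,m-2]^k$. Define a singular cube in $K\vee H$ by
\[
\sigma_f(x)=\begin{cases}f(\omega(x))&\text{if }x\in O,\\ x&\text{if }x\notin O.\end{cases}
\]
Every facet of $\sigma_f$ misses $\zero$ or $\one$, so $\sigma_f$ is a cycle in $\Gamma(K)$. The identity is a marking, and $\varphi_K(\sigma_f)=[f]$. If two such maps $f$ and $f'$ are joined by a one-step homotopy, then $\sigma_f$ and $\sigma_{f'}$ are opposite facets of an $(n+1)$-cube whose other facets miss $\zero$ or $\one$. Hence they are homologous in $\Gamma(K)$.

For large $L$, any given map or based homotopy fits inside the box after a translation. Let $[f]\in\Ag_k(G,v)$. By the claim, $\sigma_f$ is homologous to a cycle of $\Gamma(A)$. Applying $\varphi_G$ shows that the basis element $[f]$ is a linear combination of basis elements that come from $\Ag_k(A,v)$. So it is one of them, which proves surjectivity.

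Finally, suppose that $f$ takes values in $A$ and is homotopic in $G$ to the constant map $f'$. Then $\sigma_f$ and $\sigma_{f'}$ are homologous in $\Gamma(G)$, and hence in $\Gamma(A)$. Applying $\varphi_A$ gives $[f]=[f']$ in $\Ag_k(A,v)$.
\end{proof}

Components and fundamental groups are detected through their effect on $\Ag_2$.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $(G,A)$ is excisive, and let $v,v'\in A$. We will show that $\Pi_A(v,v')\to\Pi_G(v,v')$ is a bijection. Using (F4), attach at $v'$ a graph $Z$ with a non-zero class $\beta\in\Ag_2(Z,v')$.

The pair $(G\vee Z,A\vee Z)$ is excisive. Indeed, if $H$ is an extension of $A\vee Z$, then in
\[
\HH_*(G,A)\to\HH_*(G\vee Z,A\vee Z)\to\HH_*(G\cup H,H)
\]
both the first map and the composite are isomorphisms. By Proposition \ref{higher},
\begin{equation}\label{two}
\Ag_2(A\vee Z,v)\longrightarrow\Ag_2(G\vee Z,v)
\end{equation}
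is an isomorphism.

Let $K$ be $A$ or $G$, and let $\gamma\in\Pi_K(v,v')$. Given a based map $f:\ZZ^2\to K\vee Z$, collapse $Z$ and take the based lift of the result to the universal cover in (F3). Put $f_\gamma(p)=f(p)$ if $f(p)\in Z$ and the lift at $p$ is $\gamma$, and put $f_\gamma(p)=v'$ otherwise. This is a graph map, because the lift is constant along any edge that $f$ maps into $Z$. The construction also applies to homotopies, so it defines a map
\[
\rho_\gamma:\Ag_2(K\vee Z,v)\to\Ag_2(Z,v').
\]
Let $\gamma\cdot\beta$ be the class obtained by transporting $\beta$ to $v$ along $\gamma$. Then $\rho_\gamma(\gamma'\cdot\beta)$ equals $\beta$ if $\gamma'=\gamma$, and equals $0$ otherwise.

In particular, $\gamma\mapsto\gamma\cdot\beta$ is injective on $\Pi_A(v,v')$. Since \eqref{two} is injective, so is $\Pi_A(v,v')\to\Pi_G(v,v')$. If $\gamma\in\Pi_G(v,v')$ were not represented by a path in $A$, then $\rho_\gamma$ would vanish on the image of \eqref{two}. This is impossible, since that image contains $\gamma\cdot\beta$.

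Thus $A$ is connected and $\Ag_1(A,v)\to\Ag_1(G,v)$ is an isomorphism. Together with Proposition \ref{higher}, this shows that $A\to G$ is a weak homotopy equivalence. By (F2) we have $\HH_*(G,A)=0$, so $\HH_*(G\cup H,H)=0$ for every extension $H$. Conversely, if all these groups vanish, including the one for $H=A$, then the pair is excisive.
\end{proof}

\begin{proof}[Proof of Corollary \ref{wedge}]
Let $T_d(G,H)$ be the $d$th homology of $\CC(G\vee H)/(\CC(G)+\CC(H))$. If $r_G$, $r_H$, and $r_v$ are the retractions onto $G$, $H$, and $v$, then $r_G+r_H-r_v$ is a chain retraction onto $\CC(G)+\CC(H)$. Hence
\[
\widetilde\HH_d(G\vee H)\cong\widetilde\HH_d(G)\oplus\widetilde\HH_d(H)\oplus T_d(G,H).
\]

For a given $d$, we can make $H$ contractible without changing $T_d$. Let $H^c$ be obtained from $H\bx I_{d+1}$ by collapsing $H\times\{d+1\}$ to an apex, with base vertex $(v,0)$. This graph is contractible. A cube of dimension at most $d+1$ that meets $G-v$ cannot reach the apex, so $T_d(G,H^c)=T_d(G,H\bx I_d)$. By (F1) the latter is $T_d(G,H)$, because $H\bx I_d$ deforms onto $H\times\{0\}$ with the base vertex fixed.

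In (1), the pair $(G,v)$ is not excisive by Theorem \ref{main}. So $T_d(G,H)\ne0$ for some $H$ and $d$, and $H^c$ has the required property.

For (2), apply (1) to the pentagon $\ZZ_5$ with a path of length $\ell$ attached, taking $v$ to be the far end of the path. The resulting graph has the form $\ZZ_5\vee H^+$, where $H^+$ consists of the path and a contractible graph. Since $H^+$ is contractible, $T_d(\ZZ_5,H^+)\ne0$ for some $d$. Now replace $\ZZ_5$ by $\ZZ_5^c$.
\end{proof}

\section{Other Homology Theories}

A \emph{cover} of $G$ is a pair of induced subgraphs $U,V$ that together contain every vertex. Its width is infinite if no path joins $G-U$ to $G-V$.

\begin{Definition}
A theory $E$ has \emph{Mayer--Vietoris sequences through dimension $d$} for a class of covers if, for each cover in the class and each $j\le d$, there is a natural exact sequence
\begin{multline*}
E_j(U\cap V)\to E_j(U)\oplus E_j(V)\to E_j(G)\\
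\stackrel{\Delta}{\longrightarrow}E_{j-1}(U\cap V)\to E_{j-1}(U)\oplus E_{j-1}(V).
\end{multline*}
The unnamed maps are $x\mapsto(x,-x)$ and $(x,y)\mapsto x+y$, induced by inclusions. We write $\mathrm{MV}(w,d)$ for this property when the class consists of all covers of width at least $w$.
\end{Definition}

Cubical homology satisfies $\mathrm{MV}(d+2,d)$, since for these covers every cube of dimension at most $d+1$ lies in $U$ or in $V$. The next lemma shows that homotopy invariance always allows one dimension to be exchanged for one unit of width.

\begin{Lemma}\label{descent}
For $w\ge2$, $\mathrm{MV}(w,d)$ implies $\mathrm{MV}(w-1,d-1)$.
\end{Lemma}

\begin{proof}
Let $U,V$ be a cover of $G$ of width at least $w-1$. Let $p:G\bx I_1\to G$ be the projection, and consider the induced subgraphs
\[
U'=(U\times0)\cup(G\times1),\qquad V'=(G\times0)\cup(V\times1)
\]
of $G\bx I_1$. Their complements are $(G-U)\times0$ and $(G-V)\times1$, so they form a cover of width at least $w$. Their intersection is the induced subgraph
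\[
D=(U\times0)\cup(V\times1).
\]
The map $p$ is a homotopy equivalence from each of $U'$, $V'$, and $G\bx I_1$ to $G$. Hence the second map in the sequence for this cover is the sum $E_j(G)\oplus E_j(G)\to E_j(G)$, and $\Delta=0$. By exactness, $p_*:E_j(D)\to E_j(G)$ is surjective for $j\le d$ and injective for $j\le d-1$.

Next cover $D$ by the preimages of $U$ and $V$. Their complements in $D$ are $(G-U)\times1$ and $(G-V)\times0$, so this cover also has width at least $w$. The map $p$ restricts to homotopy equivalences from the two preimages and their intersection to $U$, $V$, and $U\cap V$. For $j\le d-1$, the sequence for this cover of $D$ is therefore the required sequence for $G$. All the constructions are natural.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nogo}]
Applying Lemma \ref{descent} $w-1$ times gives $\mathrm{MV}(1,d-w+1)$. For any graph $G$, the two ends of $G\bx I_1$ form a cover with empty intersection. So $E_j(G)\oplus E_j(G)\to E_j(G\bx I_1)$ is injective for $j\le d-w+1$. The two inclusions are homotopic, so the kernel contains every pair $(x,-x)$. Thus $E_j(G)=0$.
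\end{proof}

The covers in this proof have irregular overlaps, and one might hope to do better by asking for a product neighborhood. Call a cover \emph{collared of length $m$}, where $m\ge2$, if there is a graph map $h:G\to I_m$ such that $U=\{h<m\}$, $V=\{h>0\}$, and $h$ identifies $U\cap V$ with the $\square$- or $\boxtimes$-product of some graph and the path $1,\dots,m-1$. The obstruction persists for these covers.

\begin{Theorem}\label{collars}
Suppose that $E$ has Mayer--Vietoris sequences through dimension $d$ for all collared covers of length at least $w$, where $w\ge2$. Then $E_j(\pt)=0$ for $j\le d-2w+3$.
\end{Theorem}

For a union $P$ of faces of $[0,1]^q$, let $P^\square_m$ and $P^\boxtimes_m$ be the subgraphs induced on $mP\cap\ZZ^q$ by the two $q$-fold products of $I_m$.

\begin{Lemma}\label{scale}
Let $E$ be as in Theorem \ref{collars}, and let $m,m'\ge w$. Let $\rho:I_{m'}\to I_m$ be a graph map with $\rho(0)=0$ and $\rho(m')=m$. Then applying $\rho$ in every coordinate gives maps $P^\square_{m'}\to P^\boxtimes_m$ and $P^\boxtimes_{m'}\to P^\boxtimes_m$ that induce isomorphisms on $E_j$ for $j\le d$.
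\end{Lemma}

\begin{proof}
At interior vertices of $I_{m'}$, replace the values $0$ and $m$ of $\rho$ by $1$ and $m-1$. This changes our maps by a homotopy, so we may assume that $\rho$ sends interior vertices to interior vertices.

We use induction on $q$, the case $q=0$ being trivial. The last coordinate defines a collared cover of each graph, and the maps respect these covers. Forgetting that coordinate gives homotopy equivalences from $U$, $V$, and $U\cap V$ to the graphs associated with
\[
\{z:(z,0)\in P\},\qquad\{z:(z,1)\in P\},\qquad\{z:\{z\}\times[0,1]\subseteq P\}.
\]
These are unions of faces of $[0,1]^{q-1}$, so the five lemma completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{collars}]
The geometric input is familiar from Rips complexes of lattices (compare \cite{Virk}): the center $p=(\frac12,\dots,\frac12)$ of the unit $q$-cube has $\ell_1$-distance at least $q/2$ from every lattice point.

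Let $q=2w-2$ and $\Sigma=\partial[0,1]^q$. Let $B$ be the contractible grid graph on $[-2w,3w]^q\cap\ZZ^q$, whose boundary $\partial B$ is a copy of $\Sigma^\square_{5w}$. Let $Y=[-w,2w]^q\cap\ZZ^q$. For $x\in B$, define
\[
c_i(x)=\min(\max(x_i,0),w),\qquad u_y(x)=\max(w-\|x-y\|_1,0),
\]
where $1\le i\le q$ and $y\in Y$, and write $\Theta(x)=(c(x),u(x))$. Let $F_x$ be the smallest face of $[0,1]^q\times[0,1]^Y$ containing $\Theta(x)/w$. Let $P$ be the union of these faces and $\Sigma=\Sigma\times\{0\}$. Then $\Theta:B\to P_w^\boxtimes$ is a graph map. Its restriction $\partial B\to\Sigma_w^\boxtimes$ has the form considered in Lemma \ref{scale}.

We claim that $P$ retracts continuously onto $\Sigma$. Define $\Phi:P\to\RR^q$ by
\[
\Phi(c,u)=\big(1-\max_y u_y\big)(c-p)+\sum_{y\in Y}u_y\,(y-p).
\]
On $F_x$ we have $u_y=0$ unless $\|x-y\|_1\le w-1$. If $x\in Y$, then $u_x=1$ on $F_x$. A zero of $\Phi$ on this face would express $p$ as a weighted average of these points $y$, with positive weight on $x$. That would give $\|p-x\|_1<w-1=q/2$, which is impossible.

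If $x\notin Y$, then $x_i<-w$ or $x_i>2w$ for some $i$. In the first case $c_i=0$ on $F_x$, and $y_i<0$ whenever $u_y>0$, so $\Phi_i<0$. In the second case $\Phi_i>0$ for the same reason. Finally, $\Phi=c-p$ on $\Sigma$. Thus $\Phi$ never vanishes, and $\psi=p+\Phi/(2\|\Phi\|_\infty)$ is the desired retraction.

For large $m$, uniform continuity shows that $z\mapsto\lfloor w\,\psi(z/m)\rfloor$ is a graph map $P_m^\boxtimes\to\Sigma_w^\boxtimes$. By Lemma \ref{scale}, its restriction to $\Sigma_m^\boxtimes$ is an isomorphism on $E_j$ for $j\le d$. So $\Sigma_m^\boxtimes\to P_m^\boxtimes$ is injective on these groups. By the lemma again, so are $\Sigma_w^\boxtimes\to P_w^\boxtimes$ and $\partial B\to P_w^\boxtimes$. The last map factors through the contractible graph $B$. Writing $\widetilde E_j$ for the kernel of the map to $E_j(\pt)$, we conclude that $\widetilde E_j(\partial B)=0$ for $j\le d$.

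The boundary of a grid of dimension $a\ge2$ has a collared cover by two contractible graphs, whose intersection is homotopy equivalent to the boundary of a grid of dimension $a-1$. By exactness, the vanishing of $\widetilde E_j$ for the first boundary implies the vanishing of $\widetilde E_{j-1}$ for the second. After $q-1=2w-3$ steps we reach the graph with two vertices and no edge, whose reduced groups are $E_*(\pt)$. The theorem follows.
\end{proof}

\section{Final Remarks}

Both products are used in Theorem \ref{collars}. If only $\square$-products are allowed, then Corollary \ref{wedge}(2) shows that cubical homology still fails, but path homology does not. The following observation is close in spirit to the excision theorems of \cite{HW} and \cite{CDK}.

\begin{Proposition}
Path homology has Mayer--Vietoris sequences in all dimensions for collared covers of length $m\ge5$ whose overlap is a $\square$-product.
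\end{Proposition}

\begin{proof}
The chain group $\Omega_d(G)$ of path homology consists of the linear combinations of walks $(x_0,\dots,x_d)$ whose coefficients $a$ satisfy
\[
\sum_y a(\dots,x,y,z,\dots)=0
\]
whenever $x$ and $z$ are distinct and non-adjacent \cite{GLMY,BGJW}. Inside the overlap, call a step \emph{vertical} if it changes $h$, and \emph{horizontal} otherwise. The relations show that interchanging consecutive vertical and horizontal steps changes the sign of a coefficient. They also show that a walk with two consecutive vertical steps in the same direction has coefficient zero. Hence a walk with non-zero coefficient cannot visit two levels of the overlap that differ by $2$.

Such a walk therefore lies in $U$ if $h(x_0)\le2$, and in $V$ if $h(x_0)\ge3$. Each relation involves only walks with the same first vertex, so $\Omega(G)=\Omega(U)+\Omega(V)$. Since $\Omega(U)\cap\Omega(V)=\Omega(U\cap V)$, the sequence follows.
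\end{proof}

We have not determined which weak homotopy equivalences $A\to G$ give excisive pairs. It is sufficient that $G$ deform into $A$ by a homotopy fixing $A$, since such a homotopy extends to every $G\cup H$. On the other hand, Corollary \ref{wedge}(2) shows that a contractible graph with a chosen vertex need not be excisive. It would be interesting to know whether the sufficient condition is also necessary.

Nor do our results settle the question in \cite[\S5]{Van} of how long a suspension must be in order to shift cubical homology in a given dimension. The overlap there is a $\square$-product. By \cite{IX}, no fixed length works in all dimensions, but we do not know the rate at which the length must grow.

\end{document}
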